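# Frequency-domain gravitational wave forms from eccentric compact binaries at any post-Newtonian order: reduction to four functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nonspinning eccentric binaries with local conservative dynamics, every Fourier amplitude of a logarithm-free multipole moment is shown to be a linear combination of four generalised Hansen coefficients. This holds at every post-Newtonian (PN) order, without expansion in the eccentricity. The prefactors follow from two recurrences in finitely many steps, and each of the four functions is a single Bessel series. The same functions invert the Kepler equation, which is done explicitly through 4PN order. They also accommodate the logarithm, the tails and the oscillatory memory of the 3PN wave form. The number four is proved to be minimal. The successive PN coefficients of an amplitude are proved to be algebraically independent, and none beyond the Newtonian one has a closed form in Bessel and elementary functions. Radiation reaction and the nonlocal part of the dynamics are not treated.

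## 1 Introduction

Tessmer and Schäfer [1] wrote the instantaneous 2PN gravitational wave (GW) form of an eccentric binary as a series of harmonics and inverted the 2PN Kepler equation (KE). Their amplitudes are nested infinite sums, typically five deep. At Newtonian order the same amplitudes involve only two functions, $J_j(je)$ and $J_j'(je)$ [2]. Here we find the PN counterpart of that Newtonian statement.

Much has been done since [1]. Boetzel et al. [3] inverted the 3PN KE with single Bessel sums. Mikóczi, Forgács and Vasúth [4] treated the 1PN wave form using Hansen coefficients with a non-integer index, and Morras [5] obtained compact 1PN amplitudes for arbitrary eccentricity. Hansen coefficients with a real power of the radius are studied in [6].

The closest work is that of Liu and Cao [7, 8]. They express the 3PN amplitudes and the inverse of the local 4PN KE through families of integrals, for which they give recursion identities, multiple series and approximations. Their list of integrals grows with the PN order. At 3PN it contains denominators up to $(1-e\cos u)^{14}$, powers up to $(v-u)^3$, and logarithms. They remark that these integrals have no closed form, but we know of no proof.

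For hyperbolic encounters, Geralico [9] reduces the Fourier integrals by partial integration to master integrals, which again depend on the order. Kälin and Porto [10] relate scattering wave forms to bound harmonics at all PN orders, and use the conservative clock and precession to resum parts of them.

In this article the terms proportional to $v-u$ in the KE and in the orbital phase are kept in the exponent. Partial integration then closes on four functions, whatever the PN order. We also prove that this reduction is optimal.

### 1.1 Organisation of the paper

Sections 2 and 3 bring the orbit and the multipoles into a form valid at all orders. Section 4 contains the reduction and applies it to the KE and to the hereditary terms. Section 5 gives the optimality results, whose proofs are completed in Appendices B to E.

### 1.2 Notation

We set $G(m_1+m_2)=1$ and $\epsilon=1/c$. PN expansions are taken at fixed harmonic number $j$ and fixed eccentricity $0<e<1$.

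| Symbol | Meaning |
|---|---|
| $u,\ v,\ \mathcal M$ | eccentric, true and mean anomaly |
| $e$ | the eccentricity in $\tan\frac v2=\sqrt{\frac{1+e}{1-e}}\tan\frac u2$ |
| $a_r,\ e_r,\ e_t$ | semimajor axis, radial and time eccentricity |
| $\mathcal N,\ \mathcal K$ | mean motion, periastron advance parameter |
| $E,\ h,\ \eta$ | reduced energy, reduced angular momentum, symmetric mass ratio |
| $W,\ \beta$ | $\sqrt{1-e^2}$ and $(1-W)/e$ |
| $A,\ s$ | $1-e\cos u$ and $ie\sin u$ |

## 2 The binary orbital motion: quasi-Keplerian parameterization at any order

We call the dynamics *local* if

$$\dot r^2=P(1/r),\qquad r^2\dot\phi=Q(1/r),\tag{1}$$

where $P(x)=2E+2x-h^2x^2+O(\epsilon^2)$ and $Q(x)=h+O(\epsilon^2)$ are series in $\epsilon^2$ with coefficients polynomial in $x,E,h$. The 3PN dynamics in ADM or modified harmonic coordinates has this form [11], as does the 4PN dynamics without its tail part [12].

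We shall use the identities

$$s^2=W^2-2A+A^2,\qquad \exp(\pm iv)=\frac{W^2-A\pm Ws}{eA},\qquad \frac{dv}{du}=\frac WA .\tag{2}$$

They show that the finite sums $\sum_{n\in\mathbb Z}(\alpha_n+\gamma_ns)A^n$ form a ring $\mathcal R$, which contains $\exp(\pm iu)$ and $\exp(\pm iv)$.

The construction of [11] works at every order, as we briefly show. Label the orbit by its turning points $1/x_\pm=a_r(1\mp e)$, and solve $P(x_\pm)=0$ for $E$ and $h$ order by order. Then $P=(x_+-x)(x-x_-)R(x)$ with $R=a_rW^2+O(\epsilon^2)$. The PN coefficients of $R^{-1/2}$ are polynomials in $x$. Setting $r=a_rA$ gives

$$\frac{dt}{du}=a_r^2\,WA\,R^{-1/2},\qquad \frac{d\phi}{dv}=Q\,R^{-1/2}.\tag{3}$$

Now $1/A=(1+e\cos v)/W^2$. At each order, $d\phi/dv$ is therefore a polynomial in $\cos v$. Likewise, $dt/du$ is the sum of a multiple of $A$, a constant, and $dv/du$ times a polynomial in $\cos v$. Integration yields

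$$\begin{aligned}
r&=a_r(1-e_r\cos u),\\
\mathcal M=\mathcal N(t-t_0)&=u-e_t\sin u+g\,(v-u)+\sum_n f_n\sin nv,\\
\phi-\phi_0&=(1+\mathcal K)\,v+\sum_n\tilde f_n\sin nv .
\end{aligned}\tag{4}$$

The sums are finite at each order. The quantities $g$, $f_n$, $\tilde f_n$, $\mathcal K$, $e_t-e$ and $e_r-e$ are $O(\epsilon^2)$, with PN coefficients algebraic in $e$.

This derivation has $e=e_r$, while [11, 12] have $e=e_\phi$. Only the properties just listed are needed below, so the published orbital elements can be used directly. Their leading terms include

$$\mathcal K=\frac{3\epsilon^2}{a_rW^2}+O(\epsilon^4),\qquad g=\frac{3(5-2\eta)\,\epsilon^4}{2a_r^2W}+O(\epsilon^6).\tag{5}$$

## 3 The relevant multipoles and their Fourier amplitudes

After $\dot r^2$ and $\dot\phi$ have been eliminated with Equation (1), a spherical component of an instantaneous multipole moment takes the form

$$F=\left[\alpha(r)+i\dot r\,\gamma(r)\right]\exp[-im(\phi-\phi_0)].\tag{6}$$

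We call $F$ a *local mode* if the PN coefficients of $\alpha$ and $\gamma$ are polynomials in $r$, $1/r$ and $\ln r$, with coefficients algebraic in $e$. Products and time derivatives of local modes are local modes. In the coordinates above, $\ln r$ first appears at 3PN order.

For example, write the mass quadrupole per reduced mass as

$$\mathcal X\,x^{\langle ij\rangle}-\mathcal Y\,r\dot r\,x^{\langle i}v^{j\rangle}+\mathcal Z\,r^2v^{\langle ij\rangle},$$

with the coefficients listed in [1, 13]. Its $m=2$ component has, up to a constant factor,

$$\alpha=r^2\left[\mathcal X+(\mathcal Z-\mathcal Y)P\right]-\mathcal ZQ^2,\qquad \gamma=rQ\,(\mathcal Y-2\mathcal Z).\tag{7}$$

Since $F\exp(im\mathcal K\mathcal M)$ is periodic in $\mathcal M$, we have

$$F=\sum_{j\in\mathbb Z}F_j\exp(-i\kappa\mathcal M),\qquad F_j=\frac1{2\pi}\int_{-\pi}^{\pi}F\exp(i\kappa\mathcal M)\,d\mathcal M,\qquad \kappa:=j+m\mathcal K.\tag{8}$$

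The harmonic $j$ has frequency $\omega=\kappa\mathcal N$. The $l$ time derivatives in the far-zone field multiply $F_j$ by $(-i\omega)^l$, so we may assume $\kappa\ne0$.

By Equation (4), the phase of the integrand is $\kappa\mathcal M-m(\phi-\phi_0)=\psi-mv+\chi$, where

$$\psi:=ju-ye\sin u+\nu\,(v-u),\qquad \chi:=\sum_n(\kappa f_n-m\tilde f_n)\sin nv,\tag{9}$$

$$y:=\kappa\,e_t/e,\qquad \nu:=\kappa g-m\mathcal K.\tag{10}$$

We introduce one more index $\lambda$, which is zero unless stated otherwise, and define

$$\langle f\rangle:=\frac1{2\pi}\int_{-\pi}^{\pi}f\,A^\lambda\exp(i\psi)\,du.\tag{11}$$

Then $F_j=\langle\rho\rangle$ with

$$\rho=\left[\alpha\,\frac{d\mathcal M}{du}+\mathcal Na_r\frac{e_r}{e}\,\gamma\,s\right]\exp(-imv)\exp(i\chi).\tag{12}$$

We expand $\rho$ in $\epsilon$ and leave $\psi$ unexpanded. Here $r/a_r=A+(1-e_r/e)(1-A)$ and $\chi=O(\epsilon^2)$. By Equation (2), every PN coefficient of $\rho$ therefore lies in $\mathcal R$ if $F$ has no logarithms. Otherwise it is a polynomial in $\ln A$ over $\mathcal R$, and each factor $\ln A$ is produced by $\partial_\lambda$ at $\lambda=0$.

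## 4 Reduction to four irreducible functions

### 4.1 Two recurrences

It remains to evaluate

$$C_n:=\langle A^n\rangle,\qquad S_n:=\langle sA^n\rangle,\qquad n\in\mathbb Z.\tag{13}$$

These generalise the Hansen coefficients, and we treat them by partial integration in the classical way. Put $d:=j-y-\nu$ and $\mu:=n+\lambda$. The derivatives with respect to $u$ are

$$\psi'=yA+d+\nu W/A,\qquad A'=-is,\qquad s'=i(1-A).$$

The functions $A^\mu\exp(i\psi)$ and $sA^\mu\exp(i\psi)$ are periodic, so their derivatives integrate to zero. With $s^2$ from Equation (2), this gives

$$\mu S_{n-1}-\nu WC_{n-1}=yC_{n+1}+d\,C_n,\tag{14}$$

$$\mu W^2C_{n-1}-\nu WS_{n-1}=yS_{n+1}+d\,S_n-(\mu+1)C_{n+1}+(2\mu+1)C_n.\tag{15}$$

For $n=0,1,\dots$, Equation (14) determines $C_{n+1}$ and Equation (15) then determines $S_{n+1}$, because $y\neq0$.

For $n=-1,-2,\dots$, denote the two right-hand sides by $X_n$ and $Y_n$. Solving for the lowest index gives

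$$S_{n-1}=\frac{\mu X_n+\nu Y_n/W}{\mu^2-\nu^2},\qquad C_{n-1}=\frac{\mu Y_n+\nu WX_n}{W^2(\mu^2-\nu^2)}.\tag{16}$$

These denominators vanish only if $\lambda\pm\nu$ is a positive integer, which does not happen for small $\epsilon$. (In that exceptional case one can start from the two lowest indices present in $\rho$ and recur upwards only.) We have proved the following.

> **Result 1.** Let $F$ be a local mode without logarithms, and let $\kappa\ne0$. For every $N$,
> $$F_j=c_1C_0+c_2S_0+c_3C_{-1}+c_4S_{-1}+O(\epsilon^{N+1}).\tag{17}$$
> The $c_a$ are obtained by truncating Equation (12) at $\epsilon^N$ and applying Equations (14)–(16) finitely many times. They are rational in $W,j,y,\nu$ and linear in the coefficients of $\rho$. The same four functions serve all multipoles with given $m$ and $j$. A factor $(\ln r)^p$ adds only their $\lambda$-derivatives up to order $p$.

As a check, consider the Newtonian $m=2$ quadrupole. It has $y=j$, $\nu=d=0$ and

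$$\rho=\frac{a_r^2}{e^2}\,A\left[2W^4-4W^2A+(1+W^2)A^2-2Ws\,(W^2-A)\right].$$

The recurrences give

$$C_1=0,\quad C_2=\frac{S_0}{j},\quad C_3=-\frac{2C_0}{j^2},\quad S_1=-\frac{C_0}{j},\quad S_2=\frac{W^2C_0}{j}+\frac{2S_0}{j^2}.$$

With $C_0=J_j(je)$ and $S_0=-eJ_j'(je)$ we recover the amplitude of [2],

$$F_j=\frac{2a_r^2}{j^2e^2}\left[(2jW^3-1-W^2)\,J_j(je)+2eW(jW-1)\,J_j'(je)\right].\tag{18}$$

### 4.2 Series representation of the four functions, and its truncation

With $z=\exp(iu)$ we have

$$A^\mu\exp[i\nu(v-u)]=(1+\beta^2)^{-\mu}(1-\beta z)^{\mu-\nu}(1-\beta/z)^{\mu+\nu}=:\sum_{p\in\mathbb Z}b_pz^p .$$

As for ordinary Hansen coefficients [6], Bessel's integral now gives

$$C_n=\sum_{p\in\mathbb Z}b_p\,J_{j+p}(ye),\qquad S_n=-e\sum_{p\in\mathbb Z}b_p\,J'_{j+p}(ye).\tag{19}$$

Multiplying the two binomial series yields, for $p\ge0$,

$$b_p=\frac{\beta^p\,(\nu-\mu)_p}{(1+\beta^2)^\mu\,p!}\;{}_2F_1(p+\nu-\mu,\,-\nu-\mu;\,p+1;\,\beta^2),\qquad b_{-p}(\nu)=b_p(-\nu).\tag{20}$$

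The logarithmic derivative of the generating function links these coefficients by

$$\beta(p+1+\mu+\nu)\,b_{p+1}-\left[(1+\beta^2)p+2\nu\beta^2\right]b_p+\beta(p-1-\mu+\nu)\,b_{p-1}=0 .$$

For real indices, $|b_p|$ is at most the mean value $\overline{A^\mu}$ over $u$. Moreover $|J_q(x)|\le|x/2|^{|q|}/|q|!\le2^{-|q|}$ for $|q|\ge3|x|$ [14]. If we keep the terms with $|j+p|\le q_0$, where $q_0\ge3|ye|$, the error in either series (19) is thus at most $3\cdot2^{-q_0}\,\overline{A^\mu}$. For $\lambda=0$ the mean value is $1$ for $n=0$ and $1/W$ for $n=-1$.

### 4.3 The inverse KE

Write $u=\mathcal M+\sum_{j\ge1}\mathcal A_j\sin j\mathcal M$. One partial integration gives

$$\mathcal A_j=\frac1{j\pi}\int_{-\pi}^{\pi}\exp(ij\mathcal M)\,du=\frac2j\Big\langle\exp\Big(ij\sum_nf_n\sin nv\Big)\Big\rangle,\qquad y=\frac{je_t}{e},\quad\nu=jg.\tag{21}$$

The reduction therefore applies to $\mathcal A_j$ at every order. It also applies to the Fourier coefficients of $\sin nu$ and $\cos nu$, since these functions lie in $\mathcal R$.

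In the 4PN KE of [12], $f_1$ is $O(\epsilon^4)$, $f_2$ and $f_3$ are $O(\epsilon^6)$, and $f_4$ and $f_5$ are $O(\epsilon^8)$. Define constants $w_k$ by the trigonometric identity

$$\sum_{n=1}^5f_n\sin nv=\sin v\sum_{k=0}^4w_k\,(1+e\cos v)^k .$$

The calculation in Appendix A then gives

$$\boxed{\;\mathcal A_j=\frac2jC_0+\frac{2W}{e}\sum_{k=0}^4w_kT_k-jf_1^2\,\frac{W^2}{e^2}\left(C_{-1}-C_0+jS_0\right)+O(\epsilon^{10})\;}\tag{22}$$

with

$$\begin{aligned}
T_0&=S_{-1},\\
T_1&=-W^2\,(yC_0+d\,C_{-1}),\\
T_2&=-\tfrac12W^2\left[(yW^2+d)\,C_{-1}-jd\,S_0\right],\\
T_3&=-\tfrac13jW^4\,(C_{-1}-jS_0),\\
T_4&=-\tfrac18jW^4\left[(3-W^2)\,C_{-1}-3jS_0-jW^2S_{-1}\right].
\end{aligned}\tag{23}$$

At 2PN order the inversion formula of [1] is thus replaced by two terms,

$$\mathcal A_j=\frac2j\,C_0+\frac{2Wf_1}{e}\,S_{-1}.$$

### 4.4 The 3PN logarithm and the hereditary terms

Through 3PN order, the only term containing $\ln r$ belongs to the mass quadrupole [13]. It equals $\frac{214}{105}\epsilon^6\ln(r/r_0)\,\ddot I$, where $I$ is the Newtonian moment. We write

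$$\ddot I\ln r=\frac{d^2}{dt^2}(I\ln r)-2\,\frac{\dot r}{r}\,\dot I-I\,\frac{d}{dt}\frac{\dot r}{r}.$$

The last two terms are local modes without logarithms. In the first, the part containing $\ln A$ has the amplitude $-\omega^2\langle\rho_{\rm N}\ln A\rangle$, where $\rho_{\rm N}$ is the Newtonian limit of $\rho$. To 3PN accuracy it is reproduced by deleting it from $\rho$ and choosing

$$\lambda=-\tfrac{214}{105}\,\epsilon^6\omega^2 .\tag{24}$$

This exponent is the known anomalous dimension of the quadrupole [15]. The other multipoles may be given the same $\lambda$, because they are suppressed by at least one power of $\epsilon$.

The 3PN radiative moments contain three further kinds of terms [16]:

1. Instantaneous products of moments are local modes.
2. Tails and tails of tails are convolutions of one moment with a fixed kernel. They multiply each harmonic by a function of $\omega$. For the leading tail the factor is $1+\epsilon^3M\left[\pi|\omega|+2i\omega\ln(|\omega|\tau)\right]$, with $M$ the ADM mass and $\tau$ a constant depending on the multipole.
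3. Memory terms are time integrals of local modes. They multiply each harmonic of the integrand by $i/\omega$.

Hence, on the conservative orbit, every harmonic with $j\neq0$ of the 3PN wave form, hereditary terms included, is a combination of $C_0,S_0,C_{-1},S_{-1}$ with elementary coefficients.

## 5 Optimality of the reduction

Fix $j\ne0$. We may arrange $d=0$, that is $y=j-\nu$, by moving the factor $\exp(d\,s)$ from $\exp(i\psi)$ into $\rho$. Its PN coefficients lie in $\mathcal R$ because $d=O(\epsilon^2)$. With this choice, define

$$U:=(C_0,\ S_0/W,\ WC_{-1},\ S_{-1})=\sum_{n,p\ge0}U^{(n,p)}(e)\,\nu^n\lambda^p.\tag{25}$$

To say what a closed form is, we use three fields of functions of $e$.

- $\mathbb A$ is the field of algebraic functions.
- $\mathbb L$ is any Liouvillian extension of $\mathbb A$. It is obtained by adjoining, finitely many times, an algebraic element, a primitive, or the exponential of a primitive. Every elementary function lies in such a field.
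- $\mathbb B$ is obtained from $\mathbb L$ by adjoining the solutions, with their derivatives, of finitely many Bessel equations of constant order and nonconstant algebraic argument.

Appendices B to D prove the following.

> **Result 2.**
> (a) The four components of $U^{(0,0)}$ are algebraically independent over $\mathbb L$. The last two are algebraically independent over $\mathbb B$.
> (b) For each $N\ge1$, the four components of $U^{(N,0)}$ are algebraically independent over the field generated by $\mathbb B$ and all $U^{(n,p)}$ with $n<N$.

The local modes $1/r$, $\dot r$, $1/r^2$ and $\dot r/r$ have Newtonian amplitudes proportional to the four components of $U^{(0,0)}$. By part (a), no three functions can replace the four in Result 1. Part (a) also shows that the classical Fourier coefficient $(2/j)\,U_3^{(0,0)}$ of $v-\mathcal M$ lies in no field $\mathbb B$.

Now take a single local mode with $m\ne0$, given as a series in $\epsilon^2$. Assume that its Newtonian term has no logarithm, and that its Newtonian amplitude $\sum_ac_a^{(0)}U_a^{(0,0)}$ does not vanish identically. By Equation (18), the $m=2$ quadrupole qualifies for every $j\ne0$.

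Expand $F_j=\sum_N\epsilon^{2N}F_j^{(N)}(e)$ at fixed $a_r$ and $\eta$. The prefactors produced by the recurrences are power series in $\epsilon^2$ over $\mathbb A$. Equations (5) and (10) give $\nu=-3m\epsilon^2/(a_rW^2)+O(\epsilon^4)$. Therefore

$$F_j^{(N)}=\Big(\frac{-3m}{a_rW^2}\Big)^N\sum_ac_a^{(0)}\,U_a^{(N,0)}+\left[\text{an $\mathbb A$-linear combination of the }U_a^{(n,p)}\text{ with }n<N\right].\tag{26}$$

For $N\ge1$, part (b) shows that this function is transcendental over a field containing $\mathbb B$ and all earlier coefficients. In Equation (21) we have instead $\nu=jg=O(\epsilon^4)$, and the same argument applies to the coefficients of $\epsilon^{4N}$. This proves the first two statements below. The third is proved in Appendix E.

> **Result 3.** Under the assumptions just made:
> (a) The PN coefficients $F_j^{(1)},F_j^{(2)},\dots$ are algebraically independent over every field $\mathbb B$. In particular, none of them is an algebraic expression in Liouvillian functions and Bessel functions of algebraic argument.
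> (b) The same holds for the coefficients of $\epsilon^4,\epsilon^8,\dots$ in $\mathcal A_j$.
> (c) Suppose $F$ has no logarithms, and use $\nu$ in place of $\epsilon^2$ as the expansion parameter. Then $F_j$ satisfies a homogeneous linear differential equation in $e$ of order four, whose coefficients are power series in $\nu$ over $\mathbb A$. It satisfies no such equation of lower order.

## 6 Conclusion

The two Bessel functions of the Newtonian wave form become four functions in the PN theory, and this number does not grow with the order. The periastron advance and the $v-u$ term of the KE enter through the index $\nu$, and the 3PN logarithm through $\lambda$. A strict PN expansion introduces a new transcendental function at every order, which explains why the list of integrals in [7, 8] has to grow.

Our statements beyond 3PN order concern local dynamics only. The nonlocal 4PN tail in the equations of motion, the oscillatory radiation-reaction terms and the $j=0$ memory lie outside them. The multipole prefactors are specified by Equations (12)–(16) and have not been tabulated, and the numerical stability of the recurrences has not been studied.

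## Appendix A: The 4PN coefficients of the inverse KE, and a check

Expanding the exponential in Equation (21) gives

$$\mathcal A_j=\frac2jC_0+2\sum_nf_n\langle i\sin nv\rangle-jf_1^2\langle\sin^2v\rangle+O(\epsilon^{10}).$$

Since $i\sin v=Ws/(eA)$ and $1+e\cos v=W^2/A$, the middle term is $(2W/e)\sum_kw_kW^{2k}S_{-1-k}$. Also,

$$\langle\sin^2v\rangle=-\frac{W^2}{e^2}\left(W^2C_{-2}-2C_{-1}+C_0\right).$$

Every term that needs reduction carries a factor $O(\epsilon^6)$, so $\nu=O(\epsilon^4)$ may be dropped from the coefficients of the recurrences. We must keep $d=O(\epsilon^2)$ only in $S_{-2}$ and $S_{-3}$, and there only to first order. Equations (14) and (15) give

$$S_{-2}=-yC_0-d\,C_{-1},\qquad 2S_{-3}=-yC_{-1}-d\,C_{-2},\qquad 3S_{-4}=-jC_{-2},\qquad 4S_{-5}=-jC_{-3},$$

$$W^2C_{-2}=C_{-1}-jS_0,\qquad 2W^2C_{-3}=3C_{-2}-C_{-1}-jS_{-1}.$$

With $T_k=W^{2k}S_{-1-k}$, these yield Equations (22) and (23).

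As a check, take $j=y=5$, $\nu=0$ and $e\to0$. To leading order we may put $A=1-t$, $s=-t$ and $\exp(i\psi)=z^5\exp(5t)$, where $t=e/(2z)$. In units of $(e/2)^5/24$,

$$(C_0,S_0,C_{-1},S_{-1})=(625,-625,2194,-1569).$$

Equation (23) then gives $(T_0,\dots,T_4)=-(1569,3125,5485,8865,13505)$, whose fourth difference is $-24$. Hence $\langle i\sin5v\rangle\to-16e^{-5}(e/2)^5=-\frac12$, as required for a circular orbit.

## Appendix B: The differential system in the eccentricity

From here on $d=0$. We may take $j>0$, since reversing the signs of $j$, $y$ and $\nu$ preserves $C_n$ and reverses the sign of $S_n$. Put

$$D:=e\,\partial_e=\frac{W^2-1}{W}\,\partial_W,\qquad \Gamma:=yW^2-\nu W+\frac{2\nu}{W}.$$

At fixed $u$, $\nu$ and $\lambda$ we have $DA=A-1$, $Ds=s$ and $D(i\psi)=-ys+\nu s/(WA)$. It follows that

$$DC_n=\mu\,(C_n-C_{n-1})-yS_n+\frac\nu WS_{n-1},\qquad DS_n=-\Gamma C_n+\Big(y+\frac\nu W\Big)C_{n+1}.\tag{B1}$$

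For the second formula we used Equation (2), and Equation (14) at the indices $n$ and $n+1$.

Take $n=0$ and $n=-1$ in (B1). Eliminate $C_1$ by Equation (14) at $n=0$. The terms $C_{-2}$ and $S_{-2}$ occur exactly in the combination fixed by Equation (15) at $n=-1$. The result is

$$\begin{aligned}
DU_1&=\lambda U_1-yWU_2+(\nu U_4-\lambda U_3)/W,\\
DU_2&=-\frac\Gamma WU_1+\Big(\frac1{W^2}-1\Big)U_2+\Big(\frac1W+\frac{\nu}{yW^2}\Big)(\lambda U_4-\nu U_3),\\
DU_3&=\frac\lambda WU_1-yU_2+\lambda\Big(1-\frac2{W^2}\Big)U_3-yWU_4,\\
DU_4&=\Big(y+\frac\nu W\Big)U_1-\frac\Gamma WU_3 .
\end{aligned}\tag{B2}$$

For $\sigma=\pm1$, define $p_\sigma:=U_1+\sigma U_2$ and $q_\sigma:=U_3+\sigma U_4$. At $\nu=\lambda=0$ the system becomes

$$DC_0=-jS_0,\qquad DS_0=-jW^2C_0,\qquad Dq_\sigma=-\sigma jWq_\sigma+\sigma jC_0-jS_0/W.\tag{B3}$$

The first two equations are Bessel's equation for $J_j(je)$. The homogeneous part of the third is solved by $(\beta\exp W)^{-\sigma j}$.

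## Appendix C: An auxiliary system without algebraic solutions

The expression $q_\sigma=aC_0+bS_0$ solves (B3) for all Bessel solutions $(C_0,S_0)$ exactly if

$$Da+\sigma jWa-jW^2b=\sigma j,\qquad Db+\sigma jWb-ja=-j/W.\tag{C1}$$

**Lemma.** *For integer $j\ge1$, the system (C1) has no solution in $\mathbb A$.*

*Proof.* The system is linear over $\mathbb C(W)$. Averaging an algebraic solution over its conjugates therefore gives a rational one. With $c:=a-\sigma Wb$, and a prime for $d/dW$, (C1) becomes

$$(W^2-1)\,b'=j\,(Wc-1),\qquad c'=-\sigma\,(b+2Wb').\tag{C2}$$

The substitution $(b,c)(W)\to-(b,c)(-W)$ reverses $\sigma$, so let $\sigma=1$. We first determine the form of $b$.

- If $b=0$, then $c$ is constant and $Wc=1$, which is impossible.
- If $b$ has degree $n\ge0$ at infinity, then $c$ has degree $n+1$. The right side of the first equation has degree $n+2$, and the left side at most $n+1$. So $b$ vanishes at infinity.
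- Poles can lie only at the singular points $W=\pm1$. At a pole of order $p$ at $W=-1$ we have $c\simeq2b$, and the first equation gives $2p=-2j$, which is impossible.

Thus $b=\sum_{n=1}^pt_n(W-1)^{-n}$ with $t_p\ne0$. Since $c'=b-2(Wb)'$ has no residue, $t_1=0$.

For $n\ge1$, the coefficient of $(W-1)^{-n}$ in $c$ is $-2t_n-(2+1/n)\,t_{n+1}$. The first equation of (C2) then gives

$$2(j-n)\,t_n+\Big(4j+\frac jn-n-1\Big)t_{n+1}+j\Big(2+\frac1{n+1}\Big)t_{n+2}=0,\qquad n\ge1.\tag{C3}$$

Taking $n=p$ shows that $p=j$. Put $\tau_n:=(-1)^{j-n}t_n/t_j$, so that $\tau_j=1$ and $\tau_{j+1}=0$. If $1\le n<j$ and $\tau_{n+1}\ge\tau_{n+2}\ge0$, then (C3) implies

$$2(j-n)\,\tau_n\ge(2j-n-1)\,\tau_{n+1}\ge2(j-n)\,\tau_{n+1}.$$

By downward induction $\tau_1\ge1$, which contradicts $t_1=0$. ∎

## Appendix D: Proof of Result 2

We use the differential Galois correspondence, together with the standard method of finding elements of a Galois group from formal solutions at an irregular singular point [17]. We also use Kolchin's theorem [18] on Bessel's equation. Over the algebraic functions its Galois group is $SL_2(\mathbb C)$, unless the order is half an odd integer, in which case it is a torus.

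Fix $N\ge1$ and $p_0\ge0$, and read (B2) over the ring $\mathcal O=\mathbb C[\nu,\lambda]/(\nu^{N+1},\lambda^{p_0+1})$, in which $y=j-\nu$ is invertible. This is a finite linear system for the $U^{(n,p)}$. Its solution space $V$ is a free $\mathcal O$-module of rank four. Its Galois group $G$ over $\mathbb A$ is connected and acts $\mathcal O$-linearly. Setting $\nu=\lambda=0$ maps $V$ and $G$ onto the solution space $V_0$ and the group $G_0$ of (B3).

**Step 1: the group $G_0$.** The solutions with $C_0=S_0=0$ form an invariant plane $L=L_+\oplus L_-$. The group acts on the lines $L_\pm$ by mutually inverse characters of infinite order, because $\exp(jW)$ is transcendental. It acts on the Bessel space $V_B=V_0/L$ through all of $SL_2$. Since $SL_2$ is perfect, $G_0$ maps onto $SL_2\times\mathbb C^*$.

The kernel of this map is an invariant subspace of $\mathrm{Hom}(V_B,L_+)\oplus\mathrm{Hom}(V_B,L_-)$. The two summands are irreducible and inequivalent. Suppose the kernel did not contain $\mathrm{Hom}(V_B,L_\sigma)$. Then $G_0$ would act on $V_0/L_{-\sigma}$ through a reductive group, and $L_\sigma$ would have an invariant complement there. On that complement $q_\sigma=aC_0+bS_0$, where $a$ and $b$ are Galois invariant and hence in $\mathbb A$. This contradicts the Lemma.

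The commutator group of $G_0$ is therefore the perfect group

$$H_0=SL(V_B)\ltimes\mathrm{Hom}(V_B,L).$$

Its Lie algebra $\mathfrak h_0$ consists of all traceless endomorphisms of $V_0$ that vanish on $L$. Our solution $U^{(0,0)}$ has first component $J_j(je)\ne0$, so it lies outside $L$. Consequently

$$\mathfrak h_0\,U^{(0,0)}=V_0.\tag{D1}$$

**Step 2: two elements of the Lie algebra of $G$.** Up to coefficients of order $W^{-2}$, the system (B2) near $W=\infty$ reads

$$\frac{dp_\sigma}{dW}=-\sigma y\,p_\sigma+\frac{(\lambda+\sigma\nu-1)\,p_\sigma+(\lambda+\sigma\nu+1)\,p_{-\sigma}}{2W},$$

$$\frac{dq_\sigma}{dW}=-\sigma y\,q_\sigma+\frac{(\lambda+\sigma\nu)(q_\sigma+q_{-\sigma})+2\sigma y\,p_{-\sigma}}{2W}.$$

Because $2y$ is invertible, a formal transformation $1+O(1/W)$ removes the couplings between opposite values of $\sigma$. It leaves the diagonal blocks unchanged through order $1/W$. Within each block the exponents differ by $\frac12$, so the remaining higher terms can be removed as well.

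A formal fundamental matrix is thus an invertible power series in $1/W$ times the diagonal matrix with entries

$$\exp(-\sigma yW)\,W^{(\lambda+\sigma\nu-1)/2},\qquad \exp(-\sigma yW)\,W^{(\lambda+\sigma\nu)/2}.$$

As $\nu$ and $\lambda$ are nilpotent, its entries lie in the field $\mathbb C((W^{-1/2}))(\exp jW,\ln W)$. Rescaling $\exp(jW)$ and shifting $\ln W$ are differential automorphisms of this field. Their generators show that the Lie algebra of $G$ contains

$$\Theta\quad\text{and}\quad\lambda+\nu\Theta,$$

where $\Theta$ acts as $\sigma$ on the block $\sigma$. In particular $\Theta^2=1$.

**Step 3: multiplication by $\nu$.** Let $H$ be the last term of the derived series of $G$. It is connected, perfect and normal, and it maps onto $H_0$. Its Lie algebra $\mathfrak h$ splits into eigenspaces $\mathfrak h^0$ and $\mathfrak h^\pm$ of $\mathrm{ad}\,\Theta$, with eigenvalues $0$ and $\pm2$. For $X\in\mathfrak h^\pm$,

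$$\nu X=\pm\tfrac12\,[\lambda+\nu\Theta,X]\in\mathfrak h^\pm .$$

The subalgebra $\mathfrak a$ generated by $\mathfrak h^+$ and $\mathfrak h^-$ is therefore stable under multiplication by $\nu$. It is an ideal of $\mathfrak h$, because $\mathfrak h^0$ preserves both eigenspaces.

On $V_B$ the element $\Theta$ is traceless, so it has eigenvalues $1$ and $-1$. Hence $\mathfrak a$ maps onto $\mathfrak{sl}(V_B)$. An ideal of $\mathfrak h_0$ with this property contains $[\mathfrak{sl}(V_B),\mathrm{Hom}(V_B,L)]=\mathrm{Hom}(V_B,L)$. Thus $\mathfrak a$ maps onto $\mathfrak h_0$.

Let $H_u$ be the kernel of $H\to SL(V_B)$. It acts trivially on $L$ and on $V_B$, and it commutes with $\nu$ and $\lambda$, so it is unipotent. It is normal in $G$, and it contains

$$\exp(\nu^NX)=1+\nu^NX\qquad\text{for every }X\in\mathfrak a.\tag{D2}$$

**Step 4: enlarging the base field.** Each step in the construction of $\mathbb L$ replaces the Galois group by a subgroup of finite index, or by a normal subgroup with commutative quotient. A connected perfect subgroup survives both operations. So the group $G_{\mathbb L}$ over $\mathbb L$ contains $H$.

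By Kolchin's theorem, the Bessel equations defining $\mathbb B$ form a completely reducible system over $\mathbb A$, so their joint Galois group is reductive. Their group over $\mathbb L$ still contains its semisimple part, by the preceding argument, and is again reductive. Therefore $G_{\mathbb B}$ is normal in $G_{\mathbb L}$ with reductive quotient. A normal unipotent subgroup has trivial image in such a quotient. Hence $H_u\subset G_{\mathbb B}$.

**Step 5: independence.** A polynomial relation over $\mathbb L$ among the components of $U^{(0,0)}$ holds on the whole orbit $H_0U^{(0,0)}$. By (D1), this orbit is Zariski dense in $V_0$. The polynomial thus vanishes at $\Phi\,\mathbf c$ for all $\mathbf c\in\mathbb C^4$, where $\Phi$ is an invertible fundamental matrix. So the polynomial is zero.

Over $\mathbb B$, the group $H_u$ shifts $(U_3^{(0,0)},U_4^{(0,0)})$ by an arbitrary element of $L$, and the same argument applies. This proves part (a).

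For part (b), choose $p_0$ large enough to include all functions that occur in a supposed relation. The automorphisms (D2) fix $\mathbb B$ and every $U^{(n,p)}$ with $n<N$. They shift $U^{(N,0)}$ by $X_0U^{(0,0)}$, where $X_0$ is the image of $X$ in $\mathfrak h_0$. By Step 3 and (D1), this shift runs through all of $V_0$. The relation therefore holds at $U^{(N,0)}+\Phi\,\mathbf c$ for all $\mathbf c\in\mathbb C^4$, so it is trivial. ∎

## Appendix E: Proof of Result 3(c)

Set $\lambda=0$ and write (B2) as $\nabla U=0$, where $\nabla=D-\Omega$ and $\Omega$ is the coefficient matrix. The components of $U$ are linearly independent over $\mathbb A((\nu))$, since the lowest order of a relation would contradict Result 2(a).

The amplitude $F_j$ and its derivatives span a nonzero $D$-stable subspace of the span of these four components. So $F_j$ satisfies an equation of order four. If it satisfied one of lower order, the subspace would be proper. Its annihilator would then be a nonzero, proper, $\nabla$-stable subspace of $\mathbb A((\nu))^4$.

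Let $\Lambda$ be the intersection of this annihilator with $\mathbb A[[\nu]]^4$. The reduction of $\Lambda$ modulo $\nu$ corresponds to a nonzero proper $G_0$-invariant subspace of $V_0$. By Step 1 of Appendix D, the only such subspaces are $L_+$, $L_-$ and $L$. Thus all vectors of the reduction have vanishing first and second components, and $(0,0,1,\sigma)$ is among them for some $\sigma$.

Lift this vector to

$$X=(\nu\xi_1,\ \nu\xi_2/W,\ 1+O(\nu),\ \sigma+O(\nu))+O(\nu^2)\in\Lambda,\qquad \xi_1,\xi_2\in\mathbb A .$$

By (B2), $(\nabla-\sigma jW)X$ is divisible by $\nu$. The quotient lies in $\Lambda$, so its first two components vanish modulo $\nu$. This gives

$$D\xi_1-\sigma jW\xi_1+j\xi_2=\sigma/W,\qquad D\xi_2-\sigma jW\xi_2+jW^2\xi_1=-1 .$$

Then $(a,b)=(\sigma j\xi_2,\,-\sigma j\xi_1)$ solves (C1) with $\sigma$ replaced by $-\sigma$, which contradicts the Lemma. ∎
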